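\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\Gh}[1]{{\Gamma_h^{#1}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Hn}[2]{\|#1\|_{H^{#2}}}
\newcommand{\ls}{\lesssim}

\title{Sharp $L^2$ error estimates for stabilized trace finite element methods on evolving surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the stabilized trace finite element method of Lehrenfeld, Olshanskii and Xu for transport and diffusion on an evolving surface. Their energy error estimate is shown to hold without any coupling of time step and mesh size, for general level set functions, and for any size of the stabilization constant. It also extends to BDF2 and, under an inverse CFL condition, to BDF3--BDF5. The additional order of convergence in $L^\infty(L^2)$ that was conjectured for the method fails in general: we construct quasi-uniform meshes on which linear elements converge only with first order. A correction of the right-hand side, which leaves the system matrix unchanged, removes the obstruction. For the corrected method we prove the optimal spatial order in $L^\infty(L^2)$, geometric errors included, for elements of degree $m\ge2$, and up to a factor $|\log h|^{1/2}$ for $m=1$.
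\end{abstract}

\section{Introduction}

The trace finite element method (TraceFEM) \cite{ORG} discretizes a surface PDE by restricting finite element functions from a fixed background mesh to the surface. For evolving surfaces, Lehrenfeld, Olshanskii and Xu \cite{LOX} combined it with the backward Euler method. They added a volume penalty on normal derivatives, which extends each discrete solution far enough to be evaluated on the next surface. Let $\tau$ be the time step, $m$ the polynomial degree, $q$ the order of the geometry approximation, and $r=\min\{m,q\}$. The main theorem of \cite{LOX} bounds the error in $L^\infty(L^2)\cap L^2(H^1)$ by $C(\tau+h^r)$. It requires $h^{2q}\ls\tau$, a signed distance level set function, and a sufficiently large stabilization constant. In their concluding section the authors conjecture that duality arguments give one more power of $h$ in $L^\infty(L^2)$, as seen in their experiments. They also leave open the analysis for general level set functions and for higher order time stepping.

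Later analyses of this type of time stepping mostly concern energy norms. The tangential Navier--Stokes equations are treated in \cite{ORS}, with a signed distance function and $h^2\ls\tau\ls h$. Moving bulk domains are treated in \cite{LO,LL,OW}, including BDF2 and a conservative variant, and semidiscrete methods for solution-dependent domains in \cite{FLO,BL}. Higher order estimates in weaker norms are known for other discretizations of surface equations: for fitted evolving surface elements \cite{DE,LMV}, for the space--time TraceFEM \cite{OR}, and for a semidiscrete TraceFEM with stabilized time derivative on a stationary surface \cite{BNSY}. To our knowledge the conjecture of \cite{LOX} has remained open.

We settle it by analyzing the original method ($\theta=0$) together with a corrected one ($\theta=1$). The correction is an integral of the normal derivative of the old solution over the layer swept by the discrete surface. For the BDF scheme of order $k\le5$ with interpolated starting values, our main result (Theorem~\ref{th:L2}) is
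\begin{equation}\label{intro}
\max_n\|u(t_n)-u_h^n\|_{L^2(\Gh n)}\ls \tau^k+\tau h^r+\ell_h h^{r+1}+(1-\theta)Wh^r .
\end{equation}
Here $W$ measures the normal speed of the surface, $\ell_h=1$ for $m\ge2$, and $\ell_h=|\log h|^{1/2}$ for $m=1$. The term $\tau h^r$ can be dropped if $k\le r+1$ or $\tau\ls h$. For $k\le2$ no relation between $h$ and $\tau$ is needed; for $k\ge3$ we assume $h^2\le c_0\tau$. The level set function is general and the stabilization constant is arbitrary. Under the same conditions both methods satisfy the energy estimate of order $\tau^k+h^r$ (Theorem~\ref{th:energy}). The last term in \eqref{intro} cannot be removed. Theorem~\ref{th:lower} gives a translating curve and quasi-uniform meshes for which the original method with $k=m=1$ has error at least $ch$ whenever $\tau=o(h)$.

Several tools come from earlier work. The estimates of section~\ref{s:band} adapt those of \cite{BHLM,GLR,LOX}. For BDF schemes we use G-stability and multipliers \cite{Da,NO}, as was done for fitted evolving surfaces in \cite{LMV}. Making the multiplier admissible by a Ritz projection is an idea from unfitted methods for bulk domains \cite{MZZ,LMZ}. Gaining an order in geometric errors by partial integration is known on stationary surfaces; see, e.g., \cite{HLL}. The new ingredients are the correction and its analysis (Lemma~\ref{l:defect}), a Lipschitz bound in time for the discrete surface measure (Lemma~\ref{l:measure}), a duality argument with spectral cutoff that needs no bound on the time derivative of the error, and the counterexample.

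Section~\ref{s:problem} states the problem and section~\ref{s:method} the methods. The stability and error analysis is in section~\ref{s:analysis}, and the lower bound in section~\ref{s:lower}. Section~\ref{s:concl} lists open problems. Two geometric lemmas are proved in the appendix.

\section{Mathematical problem}\label{s:problem}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain and let $\phi$ be smooth on $\overline\Omega\times[0,T]$. Assume that $\Gamma(t)=\{\phi(\cdot,t)=0\}$ is a closed hypersurface in $\Omega$ on which $\nabla\phi\ne0$. Near $\Gamma(t)$ put $\bn=\nabla\phi/|\nabla\phi|$. The surface is advected by a smooth field $\bw=\bw_T+w_N\bn$. For fixed $\nu>0$ we consider
\begin{equation}\label{pde}
\dot u+(\Div_\Gamma\bw)u-\nu\Delta_\Gamma u=0\quad\text{on }\Gamma(t),\qquad u(\cdot,0)=u_0,
\end{equation}
where $\dot u$ is the material derivative. We write $\mathcal G=\bigcup_t\Gamma(t)\times\{t\}$ and $\Gamma^0=\Gamma(0)$.

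We call the integral curves of $\bn(\cdot,t)$ \emph{fibres}. Let $\Phi_t:\Gamma^0\to\Gamma(t)$ be the flow of $w_N\bn$. For $x$ near $\Gamma(t)$, let $\pi_t(x)\in\Gamma^0$ be the point $y$ such that $\Phi_t(y)$ lies on the fibre through $x$. Then $(y,s)=(\pi_t(x),\phi(x,t))$ are smooth coordinates in a neighborhood of $\Gamma(t)$ of fixed width, and
\begin{equation}\label{coord}
\partial_s=|\nabla\phi|^{-1}\bn\cdot\nabla,\qquad dx=J|\nabla\phi|^{-1}\,ds\,dy,\qquad |\partial_t\pi_t|\le C|\phi| .
\end{equation}
Here $J\,dy$ is the surface measure of the level sets of $\phi$. For the last bound, differentiate $\pi_t(\Phi_t(y))=y$ in $t$ and use $(D\pi_t)\bn=0$; this gives $\partial_t\pi_t=0$ on $\Gamma(t)$.

We extend $u$ constantly along fibres. Then $\bn\cdot\nabla u=0$, and $\dot u=\partial_tu+\bw_T\cdot\nabla_\Gamma u$ on $\Gamma(t)$.

\section{Discretization in space and time}\label{s:method}

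The notation $a\ls b$, or $a=O(b)$, means $|a|\le Cb$ with $C$ independent of $h$, $\tau$, the time level and the position of the surface in the mesh. The constant may depend on $T$. Throughout, $\ep:=h+\tau$ is sufficiently small.

\subsection{Fully discrete method}

Let $t_n=n\tau$, $0\le n\le N=T/\tau$. A superscript $n$ denotes evaluation at $t_n$, and $\pi_n=\pi_{t_n}$. For $1\le k\le5$ the BDF difference quotient is
\[
\partial_\tau f^n=\frac1\tau\sum_{j=0}^k\alpha_jf^{n-j},\qquad
\alpha(\zeta)=\sum_{j=0}^k\alpha_j\zeta^j=\sum_{j=1}^k\frac{(1-\zeta)^j}{j}.
\]
Let $\mathcal T_h$ be a shape regular, quasi-uniform triangulation of $\Omega$ into closed simplices. Let $V_h$ be the space of continuous piecewise polynomials of degree $m\ge1$, and $I_h$ the nodal interpolation. As in \cite{LOX}, we are given continuous piecewise polynomials $\phi_h^n$ of fixed degree such that, for some $q\ge1$,
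\begin{equation}\label{geom}
\|\phi^n-\phi_h^n\|_{L^\infty}+h\|\nabla(\phi^n-\phi_h^n)\|_{L^\infty}\ls h^{q+1},\qquad
\|\phi_h^n-\phi_h^{n-1}\|_{W^{1,\infty}}\ls\tau .
\end{equation}
Put $\Gh n=\{\phi_h^n=0\}$, $\bn_h^n=\nabla\phi_h^n/|\nabla\phi_h^n|$ and $U^n=\{|\phi_h^n|\le\delta_n\}$. Let $\cO^n$ be the union of the elements that meet $U^n$, and $V_h^n=V_h|_{\cO^n}$. The band width $\delta_n$ and the stabilization parameter $\rho_n$ satisfy, with some $W\ls1$,
\begin{equation}\label{band}
0\le\delta_n\le W\tau,\qquad \Gh l\subset U^n\ \text{ for }|l-n|\le k,\qquad \rho_n\simeq(h+\delta_n)^{-1}.
\end{equation}
For example, one can take $\delta_n=k\max_l\|\phi_h^l-\phi_h^{l-1}\|_{L^\infty}$. Under the hypotheses of \cite{LOX}, $W$ is then bounded by a multiple of $\|w_N\|_{L^\infty}$. Finally, with a sufficiently small constant $c_0\in(0,1]$, we assume
\begin{equation}\label{cfl}
h^2\le c_0\tau\qquad\text{if }k\ge3 .
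\end{equation}

Let $\bw^e$ and $\bw_T^e$ be smooth extensions of $\bw$ and $\bw_T$ from $\mathcal G$, and let $\chi^n$ be the indicator function of $\{\phi_h^n<0\}$. Define
\begin{align*}
b_n(v,w)&=\int_{\Gh n}\nu\nabla_{\Gamma_h}v\cdot\nabla_{\Gamma_h}w
+\tfrac12\bw_T^e\cdot(w\nabla_{\Gamma_h}v-v\nabla_{\Gamma_h}w)
+\Div_{\Gamma_h}(\bw^e-\tfrac12\bw_T^e)\,vw,\\
s_n(v,w)&=\rho_n\int_{\cO^n}(\bn_h^n\cdot\nabla v)(\bn_h^n\cdot\nabla w)\,dx,\qquad
c_{n,l}(v,w)=\int(\chi^n-\chi^l)(\bn_h^l\cdot\nabla v)\,w\,dx .
\end{align*}
Fix $\theta\in\{0,1\}$. Given $u_h^l\in V_h^l$ for $l<k$, the method determines $u_h^n\in V_h^n$, $n\ge k$, from
\begin{equation}\label{scheme}
(\partial_\tau u_h^n,w)_{\Gh n}-\frac\theta\tau\sum_{j=1}^k\alpha_jc_{n,n-j}(u_h^{n-j},w)+b_n(u_h^n,w)+s_n(u_h^n,w)=0
\quad\forall w\in V_h^n .
\end{equation}
For $\theta=0$ and $k=1$ this is the method of \cite{LOX}.

\begin{remark}
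The correction approximates $\int_\Gamma w_N(\bn\cdot\nabla u)w$, which vanishes for the exact solution. It involves only old solutions, so the system matrix does not depend on $\theta$. On each element it is the difference of two ordinary cut-cell integrals; neither closest points nor a reconstruction of $\mathcal G$ are needed. As in \cite{LOX}, all integrals in \eqref{scheme} are assumed to be computed exactly.
\end{remark}

\subsection{Preliminaries and notation}\label{s:prelim}

Let $|t-t_n|\le k\tau$. By \eqref{geom}, in the coordinates at time $t$ we have $\partial_s\phi_h^n=1+O(\ep)$ and $\nabla_y\phi_h^n=O(\ep)$. This has three consequences.
\begin{itemize}
\item $\Gh n$ is a graph $s=g(y)$ with $\|g\|_{W^{1,\infty}}\ls\ep$ and surface measure $J(\bn\cdot\bn_h^n)^{-1}dy$.
\item Each fibre meets $U^n$ in an arc of length $\ls\delta_n$. Also, $|\phi^n|\ls h+\delta_n$ in $\cO^n$.
\item For $|l-n|\le k$, the layer $\{\chi^n\ne\chi^l\}$ between $\Gh l$ and $\Gh n$ lies in $U^l\cap U^n$, by \eqref{band}. In particular, all terms in \eqref{scheme} are defined.
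\end{itemize}

Let $\Lambda^n:\Gamma^0\to\Gh n$ be the inverse of $\pi_n|_{\Gh n}$. Denote its Jacobian by $\mu^n$ and that of $\Phi_{t_n}$ by $\bar\mu^n$. For a function $v$ that belongs to time level $n$ we write $\hat v=v\circ\Lambda^n$. On $\Gamma^0$ we use the $L^2$ norm $\|\cdot\|$, the Sobolev norms $\Hn{\cdot}{j}$, and
\[
(f_1,f_2)_n=\int_{\Gamma^0}f_1f_2\,\mu^n\,dy,\qquad
\|f\|_\sharp^2=\int_{\Gamma^0}\sup_{|y'-y|\le h}|f(y')|^2\,dy .
\]
Replacing the radius $h$ by $Ch$ gives an equivalent norm. The scaled Sobolev inequality yields $\|f\|_\sharp\ls\|f\|+h^2\Hn f2$. For $v,w$ on level $n$ set
\begin{gather*}
A_n(v,w)=(v,w)_{\Gh n}+\nu(\nabla_{\Gamma_h}v,\nabla_{\Gamma_h}w)_{\Gh n},\\
\en v^2=A_n(v,v)+s_n(v,v),\qquad \|v\|_*=\|\hat v\|+\ep\en v .
\end{gather*}
These norms are always taken on the time level of their argument. Note that $\|\hat v\|\simeq\|v\|_{\Gh n}$ and $\Hn{\hat v}1\ls\en v$. Let $\cA_n$ be the operator $I-\nu\Delta_{\Gamma^n}$, pulled back to $\Gamma^0$ by $\Phi_{t_n}$.

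Put $\cI_nf=I_h(f\circ\pi_n)\in V_h^n$ and $T_nf=(\cI_nf)\circ\Lambda^n$. For $1\le p\le m$ we have the usual TraceFEM interpolation bounds (cf.\ \cite{GLR})
\begin{equation}\label{interp}
\begin{gathered}
\|f-T_nf\|+h\Hn{f-T_nf}1\ls h^{p+1}\Hn f{p+1},\\
s_n(\cI_nf,\cI_nf)^{1/2}\ls h^p\Hn f{p+1}+h\Hn f1 .
\end{gathered}
\end{equation}
They follow from elementwise interpolation, from $|\bn_h^n-\bn^n|\ls h^q$, from the trace inequality $\|v\|_{S\cap\Gh n}^2\ls h^{-1}\|v\|_S^2+h\|\nabla v\|_S^2$, and from $\|f\circ\pi_n\|_{H^j(\{|\phi^n|<a\})}^2\ls a\Hn fj^2$.

\begin{lemma}\label{l:geom}
We have $|\mu^n-\bar\mu^n|\ls h^{q+1}$. If $\Gh n$ is replaced by $\Gamma^n$ in $A_n$ or $b_n$, the value at $(f_1\circ\pi_n,f_2\circ\pi_n)$ changes by $O(h^{q+1}\Hn{f_1}1\Hn{f_2}1)$.
\end{lemma}
\begin{proof}
In the coordinates at time $t_n$, the graph function of $\Gh n$ satisfies $|g|+h|\nabla g|\ls h^{q+1}$. In local parameters of $\Gamma^0$,
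\[
\partial_i\Lambda^n=\partial_i\Phi_{t_n}+\partial_ig\,|\nabla\phi|^{-1}\bn+O(h^{q+1}),
\]
with $\bn$ and $\nabla\phi$ evaluated on $\Gamma^n$. The first two vectors on the right are orthogonal, and $2q\ge q+1$. Hence the two metric tensors agree up to $O(h^{q+1})$, and so do $\bw_T^e\cdot\partial_i\Lambda^n$ and $\bw_T\cdot\partial_i\Phi_{t_n}$. Only the divergence term remains. By the same expansion, the two surface divergences of a smooth field differ by $\mathbf a\cdot\nabla g+O(h^{q+1})$ with a smooth tangent field $\mathbf a$ on $\Gamma^0$. Integrate by parts in $\int_{\Gamma^0}(\mathbf a\cdot\nabla g)f_1f_2\bar\mu^n$ and use $|g|\ls h^{q+1}$.
\end{proof}

\section{Analysis of the fully discrete method}\label{s:analysis}

Conditions \eqref{geom}--\eqref{cfl} are in force in this section.

\subsection{Control in the narrow band}\label{s:band}

The first lemma is known for $\delta=0$ \cite{BHLM,GLR} and for signed distance functions \cite{LOX}. The appendix contains a proof in our setting.

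\begin{lemma}\label{l:volume}
Let $0\le\delta\le\delta_n$, and let $\cO$ be the union of the elements that meet $\{|\phi_h^n|\le\delta\}$. Then
\[
\|v\|_\cO^2\ls(h+\delta)\|v\|_{\Gh n}^2+(h+\delta)^2\|\bn_h^n\cdot\nabla v\|_\cO^2\qquad\forall v\in V_h^n .
\]
\end{lemma}

\begin{lemma}\label{l:band}
For $v\in V_h^n$ we have $\|\hat v\|_\sharp\ls\|v\|_*$ and
\[
\|v\|_{U^n}+h\|\nabla v\|_{U^n}\ls\delta_n^{1/2}\|v\|_*,\qquad
\|\bn_h^n\cdot\nabla v\|_{U^n}+\|\bn^n\cdot\nabla v\|_{U^n}\ls\delta_n^{1/2}\en v .
\]
\end{lemma}
\begin{proof}
Summing over the elements that meet $\Gh n$ gives $\|\hat v\|_\sharp^2\ls h^{d-1}\sum_S\|v\|_{L^\infty(S)}^2\ls h^{-1}\sum_S\|v\|_S^2$. Lemma~\ref{l:volume} with $\delta=0$ proves the first bound.

Since $|S\cap U^n|\ls h^{d-1}\min\{\delta_n,h\}$, polynomials $P$ of bounded degree satisfy $\|P\|_{S\cap U^n}^2\ls\delta_n(h+\delta_n)^{-1}\|P\|_S^2$. Apply this to $v$, $\nabla v$ and $\nabla\phi_h^n\cdot\nabla v$, and use the inverse inequality and Lemma~\ref{l:volume} with $\delta=\delta_n$. Finally, $|(\bn^n-\bn_h^n)\cdot\nabla v|\ls h|\nabla v|$.
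\end{proof}

In particular, for $|l-n|\le k$,
\begin{equation}\label{cbound}
|c_{n,l}(v,w)|\ls W\tau\en v\,\|w\|_*\qquad\forall v\in V_h^l,\ w\in V_h^n .
\end{equation}

\subsection{Shifts between time levels}

\begin{lemma}\label{l:shift}
Let $|l-n|\le k$ and $[\zeta]:=\|\zeta\|_{\Gh n}+\|\zeta\|_{\Gh l}+\tau^{-1/2}\|\zeta\|_{U^n}$. For $f\in H^1(\Gamma^0)$ and $v\in V_h^n$,
\[
[f\circ\pi_n-f\circ\pi_l]\ls\tau\ep\Hn f1,\qquad
[v-\hat v\circ\pi_n]+[v-\hat v\circ\pi_l]\ls\tau\en v .
\]
\end{lemma}
\begin{proof}
For $t$ between $t_l$ and $t_n$, \eqref{coord} gives $|\partial_t(f\circ\pi_t)|\ls\ep|\nabla f|\circ\pi_t$ in $U^n$. Moreover $[\,|\nabla f|\circ\pi_t]\ls\Hn f1$ by section~\ref{s:prelim}. Integration in $t$ proves the first bound.

The function $v-\hat v\circ\pi_n$ vanishes on $\Gh n$. On the arc in which a fibre at time $t_n$ meets $U^n$, its square is therefore at most $C\tau\int|\partial_sv|^2ds$. Hence $[v-\hat v\circ\pi_n]^2\ls\tau\|\bn^n\cdot\nabla v\|_{U^n}^2\ls\tau^2\en v^2$. The first bound allows us to replace $\pi_n$ by $\pi_l$.
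\end{proof}

The condition $h^{2q}\ls\tau$ in \cite{LOX} comes from a pointwise comparison of consecutive surface measures. After averaging over patches of size $h$, the measures differ only by $O(\tau)$. This gives the next lemma, which is proved in the appendix.

\begin{lemma}\label{l:measure}
For $|l-n|\le k$ and continuous $f_1,f_2$,
\[
|(f_1,f_2)_n-(f_1,f_2)_l|\ls\tau\|f_1\|_\sharp\|f_2\|_\sharp .
\]
\end{lemma}

To use an old solution as a test function, define $\Pi_n:H^1(\Gamma^0)\to V_h^n$ by
\[
A_n(\Pi_nf,w)+s_n(\Pi_nf,w)=A_n(f\circ\pi_n,w)\qquad\forall w\in V_h^n .
\]

\begin{lemma}\label{l:ritz}
We have $\en{\Pi_nf}\ls\Hn f1$ and $\|f-\widehat{\Pi_nf}\|\ls h\Hn f1$. For $v\in V_h^{n-1}$ we have $\en{\Pi_n\hat v}\le(1+C\ep)\en v$.
\end{lemma}
\begin{proof}
Testing with $\Pi_nf$ gives $\en{\Pi_nf}^2\le A_n(f\circ\pi_n,f\circ\pi_n)$. This proves the first bound. With Lemma~\ref{l:geom} and the smoothness of $\Phi_t$ it also proves the third. Let $\zeta=f-\widehat{\Pi_nf}$ and $\cA_nz=\zeta$, so that $\Hn z2\ls\|\zeta\|$. By Lemma~\ref{l:geom} and \eqref{interp},
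\[
\int_{\Gamma^0}\zeta^2\bar\mu^n=A_n(\zeta\circ\pi_n,z\circ\pi_n-\cI_nz)+s_n(\Pi_nf,\cI_nz)+O(h\Hn\zeta1\Hn z1)\ls h\Hn f1\|\zeta\| .\qedhere
\]
\end{proof}

\subsection{Stability analysis}

Since $b_n(v,v)\ge A_n(v,v)-C\|v\|_{\Gh n}^2$, and $\en\cdot$ is a norm on $V_h^n$ by Lemma~\ref{l:volume}, each step of \eqref{scheme} is uniquely solvable. For a sequence $e^n\in V_h^n$ put
\[
\cE_n=\sum_{i=n-k+1}^n\big(\|\hat e^i\|^2+\tau\en{e^i}^2\big),\qquad
\cM_n=\cE_{k-1}+\max_{i\le n}\|\hat e^i\|^2 .
\]

\begin{theorem}\label{th:stab}
Suppose that the left-hand side of \eqref{scheme}, with $e$ in place of $u_h$, is bounded in modulus by $CR\en w$ for all $n\ge k$ and $w\in V_h^n$. Then
\begin{equation}\label{S1}
\cE_n+\tau\sum_{i=l+1}^n\en{e^i}^2\ls\cE_l+(t_n-t_l)R^2,\qquad k-1\le l\le n .
\end{equation}
For every set $\mathcal J\subset\{0,\dots,n\}$ of $L\ge1$ consecutive indices,
\begin{equation}\label{S2}
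\tau\sum_{i\in\mathcal J}\en{e^i}^2\ls\cM_n+L\tau R^2 .
\end{equation}
\end{theorem}
\begin{proof}
Let $Y_n=\sum_{j=0}^k\en{e^{n-j}}$ and $Z_n=\sum_{j=0}^k\|\hat e^{n-j}\|$. By Lemma~\ref{l:shift} and \eqref{cbound},
\begin{equation}\label{pert}
|(\partial_\tau\hat e^n,\hat w)_n+A_n(e^n,w)+s_n(e^n,w)|\ls Y_n\|w\|_*+(Z_n+R)\en w .
\end{equation}
By \cite{Da,NO} there are $\eta\in[0,1)$, with $\eta=0$ for $k\le2$, and a symmetric positive definite matrix $(G_{ij})_{i,j=0}^{k-1}$ such that, in every real inner product space,
\begin{equation}\label{NO}
\tau(\partial_\tau f^n,f^n-\eta f^{n-1})\ge\sum_{i,j}G_{ij}\big[(f^{n-i},f^{n-j})-(f^{n-1-i},f^{n-1-j})\big].
\end{equation}
We test \eqref{pert} with $w=e^n-\eta\Pi_n\hat e^{n-1}$. Lemma~\ref{l:ritz} gives $\en w\ls Y_n$, $\|w\|_*\ls Z_n+\ep Y_n$, and
\[
A_n(e^n,w)+s_n(e^n,w)\ge(1-\tfrac\eta2)\en{e^n}^2-\tfrac\eta2\en{e^{n-1}}^2-C\ep Y_n^2 .
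\]
Put $f=\partial_\tau\hat e^n$. Replacing $\hat w$ by $\hat e^n-\eta\hat e^{n-1}$ in $(f,\hat w)_n$ costs $O(\eta h\|f\|Y_n)$. This vanishes for $k\le2$. For $k\ge3$, Lemma~\ref{l:ritz} and \eqref{pert} give
\[
(f,f)_n=(f,f-\widehat{\Pi_nf})_n+(f,\widehat{\Pi_nf})_n\ls(h\|f\|+Y_n+R)\Hn f1 .
\]
Since $\Hn f1\ls Y_n/\tau$, condition \eqref{cfl} implies $h\|f\|\ls\sqrt{c_0}\,(Y_n+R)$.

Let $\mathsf G_n=\sum_{i,j}G_{ij}(\hat e^{n-i},\hat e^{n-j})_n$. By Lemmas~\ref{l:measure} and \ref{l:band}, using $(\cdot,\cdot)_n$ in place of $(\cdot,\cdot)_{n-1}$ changes $\mathsf G_{n-1}$ by $O(\tau(Z_n+\ep Y_n)^2)$. With \eqref{NO} we obtain
\[
\mathsf G_n-\mathsf G_{n-1}+\tau(1-\tfrac\eta2)\en{e^n}^2-\tau\tfrac\eta2\en{e^{n-1}}^2
\le C\tau\big[Y_n(Z_n+R)+(\ep+\eta\sqrt{c_0})Y_n^2\big].
\]
Sum from $l+1$ to $n$ and apply Young's inequality. Since $\eta<1$, the energy terms with index greater than $l$ can be absorbed for small $\ep$ and $c_0$. The remaining ones are bounded by $C\cE_l$. The discrete Gronwall lemma gives \eqref{S1}.

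Next test \eqref{pert} on level $i$, $k\le i\le n$, with $e^i$. Young's inequality yields
\[
\tau\en{e^i}^2\le\tfrac12\max_{j\le n}\tau\en{e^j}^2+C(\cM_n+\tau R^2),
\]
and this is trivial for $i<k$. Hence $\cE_l\ls\cM_n+\tau R^2$ for $k-1\le l\le n$. Together with \eqref{S1} this proves \eqref{S2}.
\end{proof}

\subsection{Consistency estimates}

From now on $u$ solves \eqref{pde} and belongs to $W^{\max\{m,k\}+1,\infty}(\mathcal G)$. By linearity we normalize its norm in this space to be at most one. We use the notation
\[
E^n=u^n-u_h^n,\quad e^n=I_hu^n-u_h^n,\quad r=\min\{m,q\},\quad R=\tau^k+h^r,\quad X_n=h^r+\en{e^n}.
\]
In $\cO^n$ we have
\begin{equation}\label{interpu}
|u^n-I_hu^n|+h|\nabla(u^n-I_hu^n)|\ls h^{m+1},\qquad|\bn_h^n\cdot\nabla I_hu^n|\ls h^r .
\end{equation}
Since $\rho_n|\cO^n|\ls1$, it follows that $\en{E^n}+s_n(u_h^n,u_h^n)^{1/2}\ls X_n$.

\begin{lemma}\label{l:cons}
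For $n\ge k$ and $w\in V_h^n$,
\begin{equation}\label{cons}
|(\partial_\tau u^n,w)_{\Gh n}+b_n(u^n,w)|\ls(\tau^k+h^{q+1})\en w .
\end{equation}
Moreover, $e^n$ satisfies the hypothesis of Theorem~\ref{th:stab}, and $|c_{n,l}(u_h^l,w)|\ls W\tau X_l\en w$ for $n-k\le l<n$.
\end{lemma}
\begin{proof}
Taylor expansion gives $(\partial_\tau u^n)\circ\Lambda^n=\partial_tu(\Phi_{t_n},t_n)+O(\tau^k+h^{q+1})$. By \eqref{pde} and integration by parts, $(\partial_tu,\hat w\circ\pi_n)_{\Gamma^n}$ and the counterpart of $b_n(u^n,\hat w\circ\pi_n)$ on $\Gamma^n$ add up to zero. Thus Lemma~\ref{l:geom} proves \eqref{cons}.

The residual of $e$ in \eqref{scheme} equals that of $I_hu$. Since $\partial_\tau u^n$ is bounded in $W^{m,\infty}$, we have $|(I-I_h)\partial_\tau u^n|\ls h^m$. By \eqref{interpu}, the terms $b_n(I_hu^n-u^n,w)$ and $s_n(I_hu^n,w)$ are $O(h^r\en w)$. By \eqref{interpu} and Lemma~\ref{l:band}, $|c_{n,l}(I_hu^l,w)|\ls W\tau h^r\en w$. This proves the second claim and, with \eqref{cbound}, the third.
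\end{proof}

The next lemma explains the correction. Up to higher order terms, it replaces the computed extension of $u_h^l$ by the exact extension $\hat u_h^l\circ\pi_l$ of its trace.

\begin{lemma}\label{l:defect}
For $n-k\le l<n$ and $w\in V_h^n$,
\[
|(u_h^l-\hat u_h^l\circ\pi_l,w)_{\Gh n}-c_{n,l}(u_h^l,w)|\ls\tau\big(\|\hat e^l\|+\ep X_l\big)\en w .
\]
\end{lemma}
\begin{proof}
We use the coordinates at time $t_l$, in which $\Gh l$ and $\Gh n$ are the graphs of functions $g^l$ and $g^n$. Let $\Sigma$ be the layer between them. Write $v=u_h^l$ and $c=c_{n,l}$, and let $\tilde c$ be the form $c$ with $\bn^l$ in place of $\bn_h^l$. By Lemma~\ref{l:shift}, $\zeta=w-\hat w\circ\pi_l$ satisfies
\begin{equation}\label{zeta}
\|\zeta\|_{\Gh n}+\tau^{-1/2}\|\zeta\|_\Sigma\ls\tau\en w .
\end{equation}

\emph{Step 1.} By \eqref{coord} and the fundamental theorem of calculus,
\[
(v-\hat v\circ\pi_l,w)_{\Gh n}-\tilde c(v,w)
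=\int_{\Gamma^0}\int_{g^l}^{g^n}\partial_sv\,\big[w(y,g^n)\tilde J(y)-w(y,s)J(y,s)\big]\,ds\,dy .
\]
Here $\tilde J\,dy$ is the measure of $\Gh n$, so $\tilde J=J+O(\ep)$ in $\Sigma$. Inserting $w=\hat w(y)+\zeta$ shows that the bracket has $L^2(\Sigma)$ norm $O(\tau^{1/2}\ep\en w)$. Since $\partial_su^l=0$, Lemma~\ref{l:band} and \eqref{interpu} give $\|\partial_sv\|_\Sigma\ls\tau^{1/2}X_l$. Hence the integral is $O(\tau\ep X_l\en w)$.

\emph{Step 2.} By Lemma~\ref{l:band} and \eqref{interpu},
\[
|(c-\tilde c)(v-u^l,w)|\ls h\|\nabla(v-u^l)\|_{U^l}\|w\|_{U^n}\ls\tau(h^{m+1}+\|e^l\|_*)\en w .
\]

\emph{Step 3.} As $\tilde c(u^l,w)=0$, it remains to show $|c(u^l,w)|\ls\tau\ep h^q\en w$. With $\psi=\phi_h^l-\phi^l$ we have $\bn_h^l\cdot\nabla u^l=\nabla\psi\cdot\nabla u^l/|\nabla\phi_h^l|=O(h^q)$. By \eqref{zeta} we may therefore replace $w$ by $\hat w(y)$. The field $\nabla u^l$ is tangent to the level sets of $\phi^l$. Replacing $|\nabla\phi_h^l|$ by $|\nabla\phi^l|$ and freezing the coefficients at $s=0$, we find
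\[
c(u^l,w)=\mathcal K+O(\tau\ep h^q\en w),\qquad
\mathcal K=\int_{\Gamma^0}\hat w\int_{g^l}^{g^n}\mathbf a(y)\cdot\nabla_y\psi(y,s)\,ds\,dy,
\]
with a tangent field $\mathbf a$ that is bounded in $W^{1,\infty}(\Gamma^0)$. To estimate $\mathcal K$ we use only $|\psi|+h|\nabla\psi|\ls h^{q+1}$, so by mollification we may take $\psi$ smooth.

Let $\gamma=(\phi_h^l-\phi_h^n)\circ\Lambda^l=-\phi_h^n(\cdot,g^l)$. Then $\|\gamma\|_{W^{1,\infty}}\ls\tau$ by \eqref{geom}. From $\partial_s\phi_h^n=1+O(\ep)$ we get $g^n-g^l=\gamma+O(\tau\ep)$. For $0\le\lambda\le1$ put $g_\lambda=g^l+\lambda(g^n-g^l)$ and $\psi_\lambda(y)=\psi(y,g_\lambda(y))$. Since $|\nabla g_\lambda|\ls\ep$, we have $(\nabla_y\psi)(y,g_\lambda)=\nabla\psi_\lambda+O(\ep h^q)$. Therefore
\[
\mathcal K=\int_0^1\int_{\Gamma^0}\hat w\,\gamma\,\mathbf a\cdot\nabla\psi_\lambda\,dy\,d\lambda+O(\tau\ep h^q\|\hat w\|).
\]
Integration by parts on $\Gamma^0$ bounds the integral by $C\tau h^{q+1}\Hn{\hat w}1$.
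\end{proof}

\subsection{Error estimate in the energy norm}

The quantity $\cE_{k-1}$ measures the error of the starting values. It vanishes if $u_h^l=I_hu^l$ for $l<k$.

\begin{theorem}\label{th:energy}
Let $\theta\in\{0,1\}$ and $1\le k\le5$, and assume \eqref{geom}--\eqref{cfl}. Let $u$ solve \eqref{pde}, with $\|u\|_{W^{\max\{m,k\}+1,\infty}(\mathcal G)}\le1$. For $h+\tau$ sufficiently small,
\[
\max_n\|E^n\|_{\Gh n}^2+\tau\sum_{n=0}^N\en{E^n}^2\ls\cE_{k-1}+\tau^{2k}+h^{2r}.
\]
The same bound holds for $\tau\sum_nX_n^2$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{l:cons}, estimate \eqref{S1} with $l=k-1$, and \eqref{interpu}.
\end{proof}

For $\theta=0$ and $k=1$ this is the main estimate of \cite{LOX}, with the same regularity of $u$ and without the three restrictions named in the introduction.

\subsection{Error estimate in the $L^2$ norm}

We come to the main result. Recall that $\ell_h=|\log h|^{1/2}$ for $m=1$ and $\ell_h=1$ for $m\ge2$.

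\begin{theorem}\label{th:L2}
Under the assumptions of Theorem~\ref{th:energy},
\[
\max_n\|E^n\|_{\Gh n}\ls B:=\cE_{k-1}^{1/2}+\tau^k+\tau h^r+\ell_hh^{r+1}+(1-\theta)Wh^r .
\]
In particular, if $\theta=1$, and if $k\le r+1$ or $\tau\ls h$, the error is $O(\cE_{k-1}^{1/2}+\tau^k+\ell_hh^{r+1})$.
\end{theorem}
\begin{proof}
The second statement follows from the first, since $\tau h^r\le\tau^{r+1}+h^{r+1}$. Put $Q_n=B^2+\tau\sum_{i\le n}\|\hat e^i\|^2$. We use a parameter $K\ge1$ with $Kh^2\le1$. All constants are independent of $K$ until it is fixed at the end of the proof.

\emph{Step 1: error equation.} Subtract \eqref{scheme} from the expression in \eqref{cons}. Use $u^l=\hat u^l\circ\pi_l$, Lemma~\ref{l:defect} and, if $\theta=0$, the last bound of Lemma~\ref{l:cons}. Then replace $\hat E^l\circ\pi_l$ by $\hat E^l\circ\pi_n$ with the help of Lemma~\ref{l:shift}. This gives
\begin{equation}\label{erreq}
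|(\partial_\tau\hat E^n,\hat w)_n+b_n(E^n,w)-s_n(u_h^n,w)|\ls D_n\en w\qquad\forall w\in V_h^n,
\end{equation}
where
\[
D_n=\tau^k+\sum_{l=n-k}^n\big(\|\hat e^l\|+(\ep+(1-\theta)W)X_l\big).
\]
By Lemma~\ref{l:band}, \eqref{interpu} and Theorem~\ref{th:energy},
\begin{equation}\label{Dn}
\|\hat E^l\|_\sharp\ls D_n\quad(n-k\le l\le n),\qquad\tau\sum_{n=k}^MD_n^2\ls Q_M\quad(k\le M\le N).
\end{equation}

\emph{Step 2: dual solution.} Fix $M\ge k$. The operator $\cA=\cA_M$ is self-adjoint for $\langle f_1,f_2\rangle=\int f_1f_2\bar\mu^M$. By elliptic regularity, $\Hn fj\simeq\|\cA^{j/2}f\|$ for $j\le4$, uniformly in $M$. Let $\mathcal H$ be the span of the eigenfunctions with eigenvalues $\lambda\le(Kh^2)^{-1}$, and take $\psi\in\mathcal H$ with $\langle\psi,\psi\rangle\le1$.

Define $\kappa_i(x)$ by $\sum_{i\ge0}\kappa_i(x)\zeta^i=(\alpha(\zeta)+x)^{-1}$. By \cite[Lemma~10.3]{Th} there is $c>0$ such that
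\begin{equation}\label{kernel}
|\kappa_i(x)|\ls(1+x)^{-1}e^{-ci\min\{x,1\}},\qquad x>0,\ i\ge0 .
\end{equation}
Set $z^n=\kappa_{M-n}(\tau\cA)\psi\in\mathcal H$ for $n\le M$, and $z^n=0$ for $n>M$. Then
\begin{equation}\label{dual}
\xi^n:=\sum_{j=0}^k\alpha_jz^{n+j}=\mathbf 1_{n=M}\,\psi-\tau\cA z^n,\qquad n\le M .
\end{equation}
Let $p=\min\{m,2\}$, $\sigma_n=t_M-t_n+\tau+Kh^2$ and $\tilde\sigma_n=\sigma_n(\sigma_n/\sigma_M)^{p-1}$. In Steps 2--4, sums over $n$ run from $k$ to $M$. We claim that
\begin{gather}
\max_n\|z^n\|^2+\tau\sum_n\big(\Hn{z^n}1^2+\sigma_n\Hn{z^n}2^2+\tilde\sigma_nh^{2p-2}\Hn{z^n}{p+1}^2\big)\ls1,\label{Z1}\\
h^2\sum_n\Hn{\xi^n}2\ls K^{-1}.\label{Z2}
\end{gather}
For \eqref{Z1} it suffices to consider a single eigenvalue $\lambda$. With $x=\tau\lambda$ and $i=M-n$ we have $\lambda\sigma_n\le a_i:=1+(i+1)x$ and $h^2/\sigma_M\le\min\{1,1/x\}$. Hence the sum is bounded by a multiple of
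\[
\sum_{i\ge0}x\big(a_i+\min\{1,1/x\}a_i^2\big)\kappa_i(x)^2 ,
\]
which is bounded uniformly in $x$ by \eqref{kernel}. For \eqref{Z2} let $x_0=\tau/(Kh^2)$. We have $h^2\Hn\psi2\ls K^{-1}$, and \eqref{kernel} gives
\[
h^2\tau\sum_n\|\cA^2z^n\|\ls\frac{h^2}\tau\sum_{i\ge0}\sup_{x\le x_0}x^2|\kappa_i(x)|
\ls\frac{h^2}\tau\sum_{i\ge0}\Big(\min\{x_0^2,(i+1)^{-2}\}+x_0e^{-ci}\Big)\ls\frac{h^2x_0}\tau=\frac1K .
\]

\emph{Step 3: interpolation in $\mathcal H$.} Let $f\in\mathcal H$. Then $h\Hn f{j+1}\ls\Hn fj$ for $j\le3$. For $|l-n|\le k$ we obtain
\begin{equation}\label{T}
\|T_lf\|\ls\|f\|,\qquad\en{\cI_lf}+\|T_lf\|_\sharp\ls\Hn f1,\qquad\|T_nf-T_lf\|\ls\tau\Hn f1 .
\end{equation}
The first two bounds follow from \eqref{interp} and Lemma~\ref{l:band}. For the third, put $v=\cI_lf\in V_h^l$. Since $I_h$ does not depend on time,
\[
T_nf-T_lf=\Big(\int_{t_l}^{t_n}I_h\partial_t(f\circ\pi_t)\,dt+v-\hat v\circ\pi_n\Big)\circ\Lambda^n .
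\]
At $x\in\Gh n$ the integrand is at most $C\sup\{|\nabla f(y)|:|y-\pi_t(x)|\le Ch\}$. Its $L^2(\Gh n)$ norm is thus $\ls\|\nabla f\|_\sharp\ls\Hn f1+h^2\Hn f3\ls\Hn f1$. Lemma~\ref{l:shift} bounds $v-\hat v\circ\pi_n$.

\emph{Step 4: duality.} Take $w=\cI_nz^n$ in \eqref{erreq}, multiply by $\tau$ and sum over $n$. By \eqref{T}, \eqref{Dn} and \eqref{Z1}, the right-hand side is $O(Q_M^{1/2})$.

In $b_n$ we replace $\cI_nz^n$ by $z^n\circ\pi_n$ using \eqref{interp}, pass to $\Gamma^n$ by Lemma~\ref{l:geom}, and move all derivatives onto $z^n$. The resulting second order operator on $\Gamma^0$ has smooth coefficients. Its principal coefficients differ from those of $\bar\mu^M\cA$ by $O(t_M-t_n)$. Bounding $s_n$ by \eqref{interp} and using $hX_n\le D_n$, we get
\begin{equation}\label{space}
|b_n(E^n,w)-s_n(u_h^n,w)-\langle\hat E^n,\cA z^n\rangle|
\ls h^pX_n\Hn{z^n}{p+1}+D_n\big(\Hn{z^n}1+\sigma_n\Hn{z^n}2\big).
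\end{equation}
For the time derivative, \eqref{T}, \eqref{Dn} and Lemma~\ref{l:measure} give
\[
(\hat E^l,T_nz^n)_n=(\hat E^l,T_lz^n)_l+O(\tau D_n\Hn{z^n}1),\qquad n-k\le l\le n .
\]
We insert this and collect the terms with the same $l$. The boundedly many terms with $l<k$ are $O(B)$. Hence
\begin{equation}\label{time}
\tau\sum_n(\partial_\tau\hat E^n,T_nz^n)_n=\sum_n(\hat E^n,T_n\xi^n)_n+O(Q_M^{1/2}).
\end{equation}
By \eqref{interp}, \eqref{dual} and $|\mu^n-\bar\mu^M|\ls h^2+t_M-t_n$,
\begin{equation}\label{time2}
|(\hat E^n,T_n\xi^n)_n-\langle\hat E^n,\xi^n\rangle|\ls(\cM_M^{1/2}+B)\,h^2\Hn{\xi^n}2+\tau D_n\sigma_n\Hn{z^n}2 .
\end{equation}
By \eqref{dual}, the leading terms in \eqref{space}--\eqref{time2} add up to $\langle\hat E^M,\psi\rangle$. The Cauchy--Schwarz inequality, \eqref{Dn}, \eqref{Z1}, \eqref{Z2} and $\sigma_n\ls1$ now yield
\[
\langle\hat E^M,\psi\rangle^2\ls Q_M+K^{-2}\cM_M+h^2\tau\sum_n\tilde\sigma_n^{-1}X_n^2 .
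\]
Split the last sum into the blocks $2^j\sigma_M\le\sigma_n<2^{j+1}\sigma_M$, $j\ge0$. There are $O(|\log h|)$ blocks, and block $j$ has at most $2^{j+1}\sigma_M/\tau$ indices. By \eqref{S2}, the last term is bounded by a multiple of
\[
h^2\sum_j\frac{\cM_M+2^j\sigma_MR^2}{2^{pj}\sigma_M}\ls K^{-1}\cM_M+\ell_h^2h^2R^2\ls K^{-1}\cM_M+B^2 .
\]
This bounds the component of $\hat E^M$ in $\mathcal H$. The orthogonal component has squared norm $\ls Kh^2\Hn{\hat E^M}1^2\ls Kh^2X_M^2$. Thus
\begin{equation}\label{star}
\|\hat e^M\|^2\ls KQ_M+K^{-1}\cM_M+Kh^2\en{e^M}^2 .
\end{equation}
For $M<k$ this holds trivially.

\emph{Step 5: absorption.} We show that, for all $n\ge k$,
\begin{equation}\label{claim}
\|\hat e^n\|^2\ls K^3Q_n+K^{-1}\cM_n .
\end{equation}
If $\tau\ge K^2h^2$, this follows from \eqref{star} and from \eqref{S2} with $L=1$. Otherwise let $L=\lceil K^3h^2/\tau\rceil$. Then $L\ge K$ and $K^3h^2\le L\tau\le2K^3h^2$, so $L\tau R^2\ls K^3B^2$. If $n<L+k$, then \eqref{S1} with $l=k-1$ gives \eqref{claim}. If $n\ge L+k$, then \eqref{S1} gives $\|\hat e^n\|^2\ls\cE_l+K^3B^2$ for $n-L<l\le n$. Average over these $l$, and apply first \eqref{star} and then \eqref{S2}:
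\[
\|\hat e^n\|^2\ls K^3Q_n+K^{-1}\cM_n+\frac{Kh^2+\tau}{L\tau}\,(\cM_n+L\tau R^2).
\]
The fraction is at most $2/K$, which proves \eqref{claim}.

Since $Q_n$ and $\cM_n$ are nondecreasing, \eqref{claim} implies $\cM_n\le C(K^3Q_n+K^{-1}\cM_n)$ with some $C\ge1$. Fix $K=2C$, which is admissible for small $h$. Then $\cM_n\ls B^2+\tau\sum_{i\le n}\|\hat e^i\|^2$. The discrete Gronwall lemma and \eqref{interpu} finish the proof.
\end{proof}

\section{A lower bound for the uncorrected method}\label{s:lower}

Let $d=2$, $k=m=1$, $T=1$ and $\bw=(0,1)$. Let $\Gamma^0\subset\{x_2\le0\}$ be a smooth closed convex curve that contains the segment $[-2,2]\times\{0\}$, and let $\Gamma(t)=\Gamma^0+t\bw$. Near $\Gamma(t)$ let $\phi$ be the signed distance function, and let $\phi_h^n$ be its nodal interpolant of any degree $q\ge1$. As exact solution take $u=e^{-\nu\omega^2t}\cos(\omega\xi)$, where $\omega=2\pi/|\Gamma^0|$ and $\xi$ is the arclength from the point $(0,t)$. We choose $u_h^0=I_hu^0$ and $\delta_n=\delta=W\tau$, with a fixed $W\ge1$ large enough for \eqref{band}.

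The meshes depend on two numbers $H_+,H_-\in(0,\frac12]$. Horizontal mesh lines are alternately \emph{coarse}, with nodes at $x_1\in h\mathbb Z$, and \emph{fine}, with nodes at $x_1\in\frac h2\mathbb Z$. The layer above a coarse line has height $H_+h$, and the layer below it has height $H_-h$. The lines $x_1\in h\mathbb Z$ divide each layer into rectangles. In each rectangle we join the midpoint of the fine side to both ends of the coarse side. This produces one middle triangle and two side triangles. The resulting meshes are shape regular and quasi-uniform.

\begin{theorem}\label{th:lower}
For all $\nu,\rho_*>0$ there are $H_\pm$ and $c>0$ with the following property. If $h\to0$, $\tau/h\to0$ and $\rho_n=\rho$ with $h\rho\to\rho_*$, then for small $h$ the solution of \eqref{scheme} with $\theta=0$ satisfies
\[
\mathsf E:=\max_n\|u^n-u_h^n\|_{\Gh n}\ge ch .
\]
The choice $H_+=\frac12$, $H_-=\frac14$ works for all sufficiently large $\rho_*$.
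\end{theorem}

Thus the example with $\tau=h^2$ and large $\rho_*$ satisfies the conditions of \cite{LOX}. It excludes every bound of the form $C(\tau+h^{1+a})$ with $a>0$. On the same meshes, the corrected method has error $O(h^2|\log h|^{1/2})$.

\begin{proof}
We work near the flat part $\{|x_1|<1,\ x_2=t_n\}$ of the curve. There $\Gh n=\Gamma^n$ and $\bn_h^n=(0,1)$, and $u=u(x_1,t)$ solves $u_t=\nu\partial_1^2u$. Unmarked integrals and norms refer to this segment, and traces on it, such as $E^n$, are regarded as functions of $x_1$. Fix $\varphi\in C_0^\infty((-1,1)\times(0,1))$ such that $I(t)=\int u_t\varphi\,dx_1$ has nonzero mean over $(0,1)$. Put
\[
G^n(x_1)=\frac1\tau\int_{t_n}^{t_{n+1}}\partial_2u_h^n(x_1,x_2)\,dx_2,\qquad \mathsf S=\tau\sum_n\int G^n\varphi^n .
\]
By Lemma~\ref{l:band}, \eqref{interpu} and Theorem~\ref{th:energy},
\begin{equation}\label{apriori}
\|G^n\|+\|\partial_1E^n\|+h^{-1/2}\|\bn_h^n\cdot\nabla u_h^n\|_{\cO^n}\ls X_n,\qquad\tau\sum_nX_n^2\ls h^2 .
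\end{equation}
For test functions $w$ supported near the segment, \eqref{scheme} reads
\begin{equation}\label{flat}
\int\big(u_t-\partial_\tau E^n-G^{n-1}+O(\tau)\big)w+\nu\int\partial_1u_h^n\,\partial_1w+\rho\int_{\cO^n}\partial_2u_h^n\,\partial_2w\,dx=0 .
\end{equation}
We evaluate $\mathsf S$ in two ways.

\emph{Step 1: upper bound.} Let $w=\varphi_h^n(x_1)$ be the piecewise linear interpolant of $\varphi^n$ on $h\mathbb Z$. It is a finite element function with $\partial_2w=0$. By \eqref{flat} and the equation for $u$,
\[
\int G^{n-1}\varphi_h^n=-\int\partial_\tau E^n\,\varphi_h^n+\nu\int E^n\,\partial_1^2\varphi^n+O(\tau+hX_n).
\]
Summation by parts in $n$ and \eqref{apriori} give
\begin{equation}\label{upper}
|\mathsf S|\le C\mathsf E+o(h).
\end{equation}

\emph{Step 2: a single layer.} Call $n$ \emph{regular} if $[t_n-\delta,t_n+\delta]$ contains the height of no horizontal mesh line. Only $O(1/h)$ indices are not regular. By \eqref{apriori} they contribute $O((\tau/h)^{1/2}h)=o(h)$ to $\mathsf S$.

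For regular $n$, the band near the segment is a single layer of height $Hh$, where $H=H_\pm$. Let $Y\in[0,1]$ be the relative distance from its coarse side, $\sigma$ the value of $Y$ on $\Gamma^n$, and $\partial=\pm\partial_2$ the derivative towards the fine side. In rectangle $i$, let $p_i$ be the value of $\partial u_h^n$ on the middle triangle and $p_i'$ its mean over the two side triangles. Let $\varphi_i$ be the value of $\varphi^n$ at the center, and set
\[
P=h\sum_i\varphi_ip_i,\qquad P'=h\sum_i\varphi_ip_i' .
\]
Both are $O(X_n)$ by \eqref{apriori}. The curve meets the middle triangle in length $(1-\sigma)h$ and each side triangle in length $\sigma h/2$. Hence
\begin{equation}\label{GP}
\int G^n\varphi^n=\pm\big((1-\sigma)P+\sigma P'\big)+O\big((h+\tau/h)X_n\big).
\end{equation}

Let $\beta_i$ be the hat function of the midpoint of the fine side of rectangle $i$. The value of $u_h^n$ at this midpoint exceeds the mean of its values at the two ends of that side by $Hh(p_i-p_i')$. On the side triangles $|\partial_1\beta_i|=2/h$ and $\partial\beta_i=0$. On the middle triangle $\partial_1\beta_i=0$ and $\partial\beta_i=1/(Hh)$. Therefore
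\[
\int\beta_i=h\sigma(1-\tfrac\sigma2),\qquad
\int\partial_1u_h^n\,\partial_1\beta_i=4H\sigma(p_i-p_i'),\qquad
\int_{\cO^n}\partial u_h^n\,\partial\beta_i\,dx=\tfrac h2p_i .
\]
We test \eqref{flat} with $hw_1$ and $hw_2$, where $w_1=\sum_i\varphi_i\beta_i$ and $w_2=I_h(\varphi^nY)$. In rectangle $i$ we have $\partial w_2=\varphi_i/(Hh)+O(1)$ and $\partial_1w_2=O(1)$. The latter implies
\[
\int u_tw_2+\nu\int\partial_1u_h^n\,\partial_1w_2=-\nu\int\partial_1E^n\,\partial_1w_2=O(X_n).
\]
Write $\mathsf r_n$ for any term of size $o(1)(X_n+X_{n-1})$, uniformly in $n$. Since $X_n\ge h$, the two tests give
\begin{align*}
4\nu H\sigma(P-P')+\tfrac12\rho_*P&=-h\sigma(1-\tfrac\sigma2)I(t_n)+h\int\partial_\tau E^n\,w_1+\mathsf r_n,\\
\tfrac12\rho_*(P+P')&=h\int\partial_\tau E^n\,w_2+\mathsf r_n .
\end{align*}
This system is invertible uniformly in $\sigma\in[0,1]$. Solving it and inserting the result in \eqref{GP}, we obtain
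\begin{equation}\label{cell}
\int G^n\varphi^n=\pm hf_H(\sigma)I(t_n)+h\int\partial_\tau E^n\,\zeta^n+\mathsf r_n,\qquad
f_H(\sigma)=\frac{\sigma(2-\sigma)(2\sigma-1)}{16\nu H\sigma+\rho_*} .
\end{equation}
Here $\zeta^n$ is a linear combination of the traces of $w_1$ and $w_2$, with coefficients that are smooth functions of $\sigma$.

\emph{Step 3: summation.} Put $\zeta^n=0$ if $n$ is not regular. The functions $\zeta^n$ are uniformly bounded. Consecutive regular indices belong to the same layer, and for them $\|\zeta^n-\zeta^{n-1}\|_{L^\infty}\ls\tau/h$. Hence $\sum_n\|\zeta^n-\zeta^{n-1}\|_{L^\infty}\ls1/h$. After summation by parts, the second term on the right of \eqref{cell} contributes $O(\mathsf E)$ to $\mathsf S$. The terms $\mathsf r_n$ contribute $o(h)$.

The factor $\pm f_H(\sigma)$ is a periodic function of $t_n$ with period $(H_++H_-)h$, sampled with step $\tau=o(h)$. Consequently,
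\[
\mathsf S=h\,\frac{F(H_+)-F(H_-)}{H_++H_-}\int_0^1I\,dt+O(\mathsf E)+o(h),\qquad F(H)=H\int_0^1f_H(\sigma)\,d\sigma .
\]
Together with \eqref{upper}, this proves $\mathsf E\ge ch$ whenever $F(H_+)\ne F(H_-)$. Now $\int_0^1\sigma(2-\sigma)(2\sigma-1)\,d\sigma=\frac16$. Thus $F'(0)=1/(6\rho_*)>0$, and any two distinct small values $H_\pm$ will do. For fixed $H$ we have $\rho_*F(H)\to H/6$ as $\rho_*\to\infty$, which proves the last assertion.
\end{proof}

\section{Conclusions and open problems}\label{s:concl}

The extension computed by the stabilized TraceFEM is constant in the normal direction only up to a slope of order $h^r$. As the surface moves, this slope enters the solution at every step, and on suitable meshes the contributions do not cancel. Subtracting them from the right-hand side restores the optimal order in $L^\infty(L^2)$.

The lower bound is proved for curves and $k=m=1$. The first order term in its proof vanishes when $H_+=H_-$. This suggests that mesh symmetry explains the second order convergence observed in \cite{LOX} on uniform Kuhn triangulations, but we have not proved this.

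We do not know whether the factor $|\log h|^{1/2}$ for $m=1$, the term $\tau h^r$ for $k>r+1$, or condition \eqref{cfl} for $k\ge3$ can be removed. Our constants depend on $\nu$, so the convection dominated case is not covered.

\appendix
\section*{Appendix}

By \eqref{geom} and an inverse inequality, the second derivatives of $\phi_h^n$ are uniformly bounded on each element.

\subsection*{Proof of Lemma~\ref{l:volume}}

We drop the index $n$ and put $U=\{|\phi_h|\le\delta\}$. We first show that each element $S\subset\cO$ contains a ball $B_S$ of radius $\gtrsim h$ such that the fibre arc from any point of $B_S$ to $\Gamma_h$ lies in $\cO$.

By the mesh assumptions there is $c_1>0$ with the following property. If $F$ is a subsimplex of $S$ of any dimension, with barycenter $x_F$, then the elements containing $F$ cover $B(x_F,c_1h)$. Choose $c_2$ small compared with $c_1$, and then $c_3$ small compared with $c_2$.

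Suppose first that $\min_S\phi_h\ge-c_3h$. The minimum is attained at a point $x_0$ in the relative interior of some subsimplex $F$, and $\phi_h(x_0)\le\delta$. The gradient of $\phi_h$ along $F$ vanishes at $x_0$, so $\phi_h(x_F)\le\delta+Ch^2$. Choose $B_S$ of radius $\simeq c_2h$ such that the concentric ball of twice the radius lies in $S\cap B(x_F,c_2h)$. Since $\phi_h$ increases along fibres at a rate $\simeq1$,
\[
0\le\min_S\phi_h+cc_2h\le\phi_h\le\delta+Cc_2h\qquad\text{in }B_S .
\]
Follow the fibre from a point of $B_S$ towards $\Gamma_h$. It reaches $U$ after a length $\ls c_2h$, hence inside $B(x_F,c_1h)$, and then stays in $U\subset\cO$. Any earlier point has $\phi_h>\delta$ and lies in an element containing $x_0$. By the intermediate value theorem that element meets $U$. So the whole arc lies in $\cO$.

The case $\max_S\phi_h\le c_3h$ is symmetric. In the remaining case, $\phi_h$ still changes sign on a copy of $S$ shrunk about its barycenter by a fixed factor close to one. Then $\Gamma_h$ contains a point of $S$ at distance $\gtrsim h$ from $\partial S$, and a small ball around this point serves as $B_S$.

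The arcs have length $\ls h+\delta$. Norm equivalence for polynomials and integration along the arcs give
\[
\|v\|_\cO^2\ls\sum_S\|v\|_{B_S}^2\ls(h+\delta)\|v\|_{\Gamma_h}^2+(h+\delta)^2\|\bn\cdot\nabla v\|_\cO^2 .
\]
Replacing $\bn$ by $\bn_h$ adds $C(h+\delta)^2h^2\|\nabla v\|_\cO^2\ls\ep^2\|v\|_\cO^2$, which is absorbed on the left. \qed

\subsection*{Proof of Lemma~\ref{l:measure}}

It suffices to prove, for every set $D=\Gamma^0\cap B(y_0,h)$ with $y_0\in\Gamma^0$, that
\[
\int_D|\mu^n-\mu^l|\,dy\ls\tau h^{d-1}.\tag{A.1}
\]
Indeed, we then bound $|f_1f_2|$ by its supremum over $D$ and integrate over $y_0$.

Let $x=\Lambda^l(y)$ and $x'=\Lambda^n(y)$. Since $x\in U^n$, we have $|x-\Lambda^n(\pi_nx)|\ls\tau$. Also $|\pi_nx-y|\ls\tau$, and $\Lambda^n$ is Lipschitz. Thus $|x-x'|\ls\tau$. The formula $\mu^n=(J/(\bn^n\cdot\bn_h^n))\circ\Lambda^n$ and \eqref{geom} give, for almost every $y$,
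\[
|\mu^n-\mu^l|(y)\ls\tau+|\bn_h^l(x')-\bn_h^l(x)| .
\]
On a facet, normals are taken from either adjacent element. The last term is $O(\tau+h)$, so (A.1) holds if $\tau\ge h$.

Let $\tau<h$. On the two sides of a facet $F$ with normal $\bn_F$ we have $\nabla\phi_h^l=\nabla_F\phi_h^l+a^\pm\bn_F$. The tangential part $\nabla_F\phi_h^l$ is the same on both sides, and $|a^+-a^-|\ls h$. For $\mathbf t\perp\bn_F$, the derivative of $(\mathbf t+a\bn_F)/|\mathbf t+a\bn_F|$ with respect to $a$ has length $|\mathbf t|/(|\mathbf t|^2+a^2)$. Hence the jump of $\bn_h^l$ across $F$ is $O(h|\nabla_F\phi_h^l|)$.

After an arbitrarily small perturbation, the segment from $x$ to $x'$ crosses boundedly many facets and no subsimplex of lower dimension. At a crossing point, $|\nabla_F\phi_h^l|$ differs by $O(\tau)$ from its mean over the part of $F$ within distance $\tau$. That part has measure $\gtrsim\tau^{d-1}$. Therefore
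\[
|\bn_h^l(x')-\bn_h^l(x)|\ls\tau+h\tau^{1-d}\sum_F\int_{F\cap B(x,C\tau)}|\nabla_F\phi_h^l| .
\]
Integrate over $y\in D$. Only boundedly many facets occur. A given point of $F$ lies in $B(\Lambda^l(y),C\tau)$ for a set of $y$ of measure $\ls\tau^{d-1}$, and only if $|\phi_h^l|\le C'\tau$ at that point. By Fubini's theorem,
\[
\int_D|\mu^n-\mu^l|\,dy\ls\tau h^{d-1}+h\max_F\int_{F\cap\{|\phi_h^l|\le C'\tau\}}|\nabla_F\phi_h^l| .
\]
Choose orthonormal coordinates in the plane of $F$. On each line parallel to an axis, $\phi_h^l$ is a polynomial with boundedly many intervals of monotonicity. Its variation over $\{|\phi_h^l|\le C'\tau\}$ is therefore $O(\tau)$. The last integral is thus $O(\tau h^{d-2})$, which proves (A.1). \qed

\begin{thebibliography}{99}\small
\bibitem{BNSY} L.~Bouck, R.~H. Nochetto, M.~Shakipov, and V.~Yushutin, \emph{Inf-sup stability of parabolic TraceFEM}, arXiv:2409.13944.
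\bibitem{BHLM} E.~Burman, P.~Hansbo, M.~G. Larson, and A.~Massing, \emph{Cut finite element methods for partial differential equations on embedded manifolds of arbitrary codimensions}, ESAIM Math. Model. Numer. Anal., 52 (2018).
\bibitem{BL} E.~Burman and B.~Li, \emph{CutFEM for bulk PDE-driven boundary motion described by a level-set function}, arXiv:2611.37506.
\bibitem{Da} G.~Dahlquist, \emph{G-stability is equivalent to A-stability}, BIT, 18 (1978).
\bibitem{DE} G.~Dziuk and C.~M. Elliott, \emph{$L^2$-estimates for the evolving surface finite element method}, Math. Comp., 82 (2013).
\bibitem{FLO} M.~A. Fern\'andez, B.~Li, and M.~A. Olshanskii, \emph{Convergence of a CutFEM for fluid--structure interaction with a deforming interface}, arXiv:2608.08140.
\bibitem{GLR} J.~Grande, C.~Lehrenfeld, and A.~Reusken, \emph{Analysis of a high-order trace finite element method for PDEs on level set surfaces}, SIAM J. Numer. Anal., 56 (2018).
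\bibitem{HLL} P.~Hansbo, M.~G. Larson, and K.~Larsson, \emph{Analysis of finite element methods for vector Laplacians on surfaces}, IMA J. Numer. Anal., 40 (2020).
\bibitem{LO} C.~Lehrenfeld and M.~A. Olshanskii, \emph{An Eulerian finite element method for PDEs in time-dependent domains}, ESAIM Math. Model. Numer. Anal., 53 (2019).
\bibitem{LOX} C.~Lehrenfeld, M.~A. Olshanskii, and X.~Xu, \emph{A stabilized trace finite element method for partial differential equations on evolving surfaces}, SIAM J. Numer. Anal., 56 (2018); arXiv:1709.07117.
\bibitem{LL} Y.~Lou and C.~Lehrenfeld, \emph{Isoparametric unfitted BDF--finite element method for PDEs on evolving domains}, SIAM J. Numer. Anal., 60 (2022).
\bibitem{LMZ} W.~Lu, C.~Ma, and W.~Zheng, \emph{A new framework of high-order unfitted finite element methods using ALE maps for moving-domain problems}, arXiv:2404.15624.
\bibitem{LMV} C.~Lubich, D.~Mansour, and C.~Venkataraman, \emph{Backward difference time discretization of parabolic differential equations on evolving surfaces}, IMA J. Numer. Anal., 33 (2013).
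\bibitem{MZZ} C.~Ma, Q.~Zhang, and W.~Zheng, \emph{A fourth-order unfitted characteristic finite element method for solving the advection-diffusion equation on time-varying domains}, SIAM J. Numer. Anal., 60 (2022).
\bibitem{NO} O.~Nevanlinna and F.~Odeh, \emph{Multiplier techniques for linear multistep methods}, Numer. Funct. Anal. Optim., 3 (1981).
\bibitem{OR} M.~A. Olshanskii and A.~Reusken, \emph{Error analysis of a space-time finite element method for solving PDEs on evolving surfaces}, SIAM J. Numer. Anal., 52 (2014).
\bibitem{ORG} M.~A. Olshanskii, A.~Reusken, and J.~Grande, \emph{A finite element method for elliptic equations on surfaces}, SIAM J. Numer. Anal., 47 (2009).
\bibitem{ORS} M.~A. Olshanskii, A.~Reusken, and P.~Schwering, \emph{An Eulerian finite element method for tangential Navier--Stokes equations on evolving surfaces}, arXiv:2302.00779.
\bibitem{OW} M.~A. Olshanskii and H.~von Wahl, \emph{A conservative Eulerian finite element method for transport and diffusion in moving domains}, arXiv:2404.07130.
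\bibitem{Th} V.~Thom\'ee, \emph{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed., Springer, 2006.
\end{thebibliography}
\end{document}
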